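# Delzant's finiteness theorem by the heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delzant proved that a Kähler group has only finitely many conjugacy classes of monodromies of holomorphic families of Riemann surfaces that do not factorize through a curve. We give a short proof using only smooth maps to Teichmüller space. It needs no curve complexes, asymptotic cones, fibering theorems for Kähler groups, or harmonic maps into singular spaces.

## 1. Introduction

Let $S$ be a connected oriented surface of finite type, possibly punctured, with mapping class group $\mathrm{Mod}$ and Teichmüller space $\mathcal T$. A holomorphic family of Riemann surfaces of type $S$ over a compact connected Kähler manifold $X$ has a monodromy $\varphi:\pi_1X\to\mathrm{Mod}$ and a $\varphi$-equivariant holomorphic classifying map $\Phi:\tilde X\to\mathcal T$. The *rank* of the family is the generic complex rank of $d\Phi$.

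The family *factorizes through a curve* if, on a finite unramified cover of $X$, it is pulled back from a compact Riemann surface by a holomorphic surjection with connected fibres. This is equivalent to having rank one, and is the sense of the term in [De1, Proposition 16 and Corollary 17]. Section 7 shows that the finite cover must be allowed.

**Theorem 1** (Delzant [De1, De2]). *Let $\Gamma$ be a Kähler group. Up to conjugation in $\mathrm{Mod}$, only finitely many homomorphisms $\Gamma\to\mathrm{Mod}$ are the monodromy of a holomorphic family, over some compact Kähler manifold $X$ with fundamental group $\Gamma$, that does not factorize through a curve.*

The manifold $X$, its dimension and the isomorphism $\pi_1X\cong\Gamma$ are all allowed to vary.

### Previous work

For a fixed base, finiteness goes back to Parshin and Arakelov. Imayoshi–Shiga [IS] and McMullen [Mc] gave proofs by Teichmüller theory. The difficulty in Theorem 1 is that the base varies.

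Delzant turns an infinite sequence of monodromies into an action on an $\mathbb R$-tree. This uses the Masur–Minsky theory of the curve complex, the Bestvina–Bromberg–Fujiwara embedding of $\mathrm{Mod}$ in a product of hyperbolic spaces, and the work of Behrstock–Druţu–Sapir on its asymptotic cones. He then obtains a fibration from the Gromov–Schoen theory of harmonic maps to trees, as extended by Korevaar–Schoen and X. Sun, and from his own theorem on actions of Kähler groups on a line.

Later, Daskalopoulos and Mese [DM] proved Siu's rigidity theorem for maps to $\mathcal T$. They did so by developing a regularity theory for harmonic maps into the Weil–Petersson completion, a singular space that is not locally compact; see also [Su]. Theorem 2 below also follows from their work. We use none of these results.

### What is new

We give a new proof of Theorem 1. Linear algebra reduces it to a rigidity statement on finitely many fixed manifolds, and we prove that statement directly.

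The Weil–Petersson Kähler form $\Omega$ is invariant and $\mathcal T$ is contractible, so $\Omega$ defines a class in $H^2(\mathrm{Mod},\mathbb R)$. Let $c_\varphi\in H^2(\Gamma,\mathbb R)$ be its pull-back by a homomorphism $\varphi$. A compact Kähler manifold $(X,\omega)$ of dimension $m\ge2$ with $\pi_1X=\Gamma$ gives a quadratic form $q_X(c)=\int_Xc^2\wedge\omega^{m-2}$ on $H^2(\Gamma,\mathbb R)$. For every smooth $\varphi$-equivariant map $u:\tilde X\to\mathcal T$,
$$q_X(c_\varphi)=\int_X u^*\Omega^2\wedge\omega^{m-2}.\tag{1}$$
Call $\varphi$ *irreducible* if its image preserves no nonempty multicurve.

**Theorem 2.** *If $\varphi:\pi_1X\to\mathrm{Mod}$ is irreducible and $q_X(c_\varphi)\ne0$, then there is a holomorphic or antiholomorphic $\varphi$-equivariant map $\tilde X\to\mathcal T$.*

The obstacle to Siu's method [Si] is that the Weil–Petersson metric is incomplete. Three observations get around it.

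1. Convexity of length functions keeps the heat flow inside $\mathcal T$ for all finite time. Siu's identity can therefore be applied to smooth maps, before any limit is taken.
2. A three-circles inequality shows that a curve which pinches on a set of positive measure pinches everywhere. Irreducibility forbids this.
3. The limit is then holomorphic or antiholomorphic on a region where nothing pinches. Towards the boundary of this region the systole must decay quadratically, while the Schwarz lemma allows only linear decay. So there is no boundary.

The barrier in (1) was used for equivariant paths by Daskalopoulos and Wentworth [DW, §7]. The inequality in (2) is a two-dimensional form of Almgren's frequency argument, versions of which are central in the work of Gromov–Schoen and in [DM]. Lemmas 3 and 4 and the irreducibility of monodromies follow the ideas of [IS, Mc]. The use of $c_\varphi^2$ to detect rank at least two is from [De1].

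## 2. Background

A *curve* on $S$ is an isotopy class of essential, non-peripheral simple closed curves. Write $\ell_\alpha:\mathcal T\to(0,\infty)$ for the hyperbolic length of $\alpha$, and $\operatorname{sys}=\min_\alpha\ell_\alpha$. Put $N=\dim_{\mathbb C}\mathcal T$. We only need the facts below when $N\ge2$.

Norms and covariant derivatives on $\mathcal T$ refer to the Weil–Petersson metric. It is $\mathrm{Mod}$-invariant, Kähler, real analytic and negatively curved. The tension field of a map $u$ is $\tau(u)=\operatorname{tr}\nabla du$.

**(A) Compactness** ([FM, Chapters 12–13], [Ke]). The action of $\mathrm{Mod}$ on $\mathcal T$ is properly discontinuous, and it is cocompact on each *thick part* $\{\operatorname{sys}\ge\varepsilon\}$. Distinct curves of length less than $1$ are disjoint, so there are at most $N$ of them. The sum $\lambda$ of the lengths of a finite filling set of curves is a proper function on $\mathcal T$. We fix such a $\lambda$.

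**(B) Schwarz lemma.** If $v:\mathbb D\to\mathcal T$ is holomorphic or antiholomorphic, then for every curve $\alpha$,
$$\frac{1-|z|}{1+|z|}\le\frac{\ell_\alpha(v(z))}{\ell_\alpha(v(0))}\le\frac{1+|z|}{1-|z|}.$$
Indeed, the Teichmüller metric is the Kobayashi metric [Ro, EK], and a $K$-quasiconformal map changes lengths by a factor of at most $K$ [FM, Chapter 12].

Applying (B) to small coordinate discs and using cocompactness gives
$$|d\log\ell_\alpha|\le C_\varepsilon\ \text{ for all }\alpha,\quad\text{hence}\quad |d\log\lambda|\le C_\varepsilon,\qquad\text{on }\{\operatorname{sys}\ge\varepsilon\}.\tag{2}$$

**(C) Derivatives of a length function** (Wolpert [W2], [W3, §1.2 and Theorem 4.7]). Each $\ell_\alpha$ has positive definite Hessian. Put $r=\ell_\alpha^{1/2}$ and $\sigma=dr\circ J$, where $J$ is the complex structure. On $\{\ell_\alpha\le1\}$,
$$|dr|\le C,\qquad 0\le \operatorname{Hess}r-\frac3r\,\sigma\otimes\sigma\le Cr^3\langle\,\cdot\,,\cdot\,\rangle,$$
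with $C$ independent of $\alpha$. In particular, the functions $\min(1,\ell_\alpha)^{1/2}$ and $\min(1,\operatorname{sys})^{1/2}$ are $C$-Lipschitz.

**(D) Curvature** (Tromba [Tr], Wolpert [W1]). In a basis $\mu_i$ of harmonic Beltrami differentials, with the sign convention of [W1, Si],
$$R_{i\bar jk\bar l}=\iint G(z,w)\big[(\mu_i\bar\mu_j)(z)(\mu_k\bar\mu_l)(w)+(\mu_i\bar\mu_l)(z)(\mu_k\bar\mu_j)(w)\big]\,dA(z)\,dA(w).$$
Here $G>0$ is the kernel of the positive operator $2(2-\Delta)^{-1}$ on the hyperbolic surface. As Schumacher observed [Sc], it follows that
$$Q(\xi):=\sum R_{i\bar jk\bar l}\,\xi^{i\bar j}\,\overline{\xi^{l\bar k}}>0\qquad\text{for every matrix }\xi\ne0.$$
Indeed, put $\xi(z,w)=\sum\xi^{i\bar j}\mu_i(z)\overline{\mu_j(w)}$. The two terms of $Q$ are $\iint G\,\xi(z,z)\overline{\xi(w,w)}\ge0$ and $\iint G\,|\xi(z,w)|^2>0$.

**(E) Siu's identity** [Si, §3]. Let $X$ be compact Kähler and let $u:\tilde X\to\mathcal T$ be smooth and equivariant. Let $\nabla^{1,1}du$ be the $(1,1)$-part of $\nabla du$. In holomorphic coordinates on $\mathcal T$ and a unitary frame $(e_a)$ of $T^{1,0}X$, put $\xi_{ab}^{i\bar j}=(\partial u^i\wedge\partial\overline{u^j})(e_a,e_b)$. Then
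$$\int_X|\nabla^{1,1}du|^2+c_1\int_X\sum_{a<b}Q(\xi_{ab})=c_2\int_X|\tau(u)|^2,$$
where $c_1,c_2>0$ are normalizing constants. This is an integration by parts on $X$. It requires neither that $u$ be harmonic nor that the target be complete.

The only other substantial input is the classical Eells–Sampson estimates, recalled in Section 4.

## 3. Theorem 2 implies Theorem 1

Fix a finite symmetric generating set $\Sigma$ of $\Gamma$ containing $1$. Let $\Sigma^j$ be the set of products of $j$ elements of $\Sigma$.

**Lemma 3.** *If $\varphi$ is irreducible, then for every curve $\alpha$ and every $y\in\mathcal T$ there is $\gamma\in\Sigma^N$ with $\ell_\alpha(\varphi(\gamma)y)\ge1$.*

*Proof.* Otherwise all curves in $\varphi(\Sigma^N)\alpha$ have length less than $1$ at $y$. The $N+1$ nested sets $\varphi(\Sigma^j)\alpha$, $0\le j\le N$, are then multicurves with between $1$ and $N$ components. Two consecutive ones coincide, which gives an invariant multicurve. ∎

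**Lemma 4.** *For a fixed $X$ with $\pi_1X=\Gamma$, only finitely many conjugacy classes of irreducible $\varphi$ admit a holomorphic or antiholomorphic equivariant map $\Phi:\tilde X\to\mathcal T$.*

*Proof.* Fix $x_0\in\tilde X$, and join it to each $\gamma x_0$, $\gamma\in\Sigma^N$, by a chain of holomorphic discs. By (B) there is a constant $A$, independent of $\varphi$ and $\Phi$, such that $y=\Phi(x_0)$ satisfies
$$\ell_\alpha(\varphi(\gamma)y)\le A\,\ell_\alpha(y)\qquad\text{for all }\alpha\text{ and all }\gamma\in\Sigma^N.$$
Lemma 3 gives $\operatorname{sys}(y)\ge1/A$. After conjugating $\varphi$, we may therefore assume that $y$ lies in a fixed compact set. For $\gamma\in\Sigma$ we have $\lambda(\varphi(\gamma)y)\le A\lambda(y)$, so $\varphi(\gamma)y$ also lies in a fixed compact set. Proper discontinuity leaves finitely many choices for each $\varphi(\gamma)$. ∎

*Proof of Theorem 1.* If $N\le1$, the moduli space is a point or a noncompact curve, so every family over a compact base has rank zero. We treat the possible ranks in turn.

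*Rank zero.* The image of $\varphi$ fixes a point of $\mathcal T$. Point stabilizers are finite and fall into finitely many conjugacy classes, a classical consequence of the Riemann–Hurwitz formula [FM, Chapter 7]. As $\Gamma$ is finitely generated, there are finitely many such $\varphi$ up to conjugacy.

*Rank one.* Choose a torsion-free subgroup $\mathrm{Mod}'$ of finite index. On the finite cover $X'$ corresponding to $\varphi^{-1}(\mathrm{Mod}')$, the family is pulled back from the universal family by a map $X'\to\mathcal T/\mathrm{Mod}'$ of rank one. The Stein factorization of this map passes through a compact Riemann surface. So the family factorizes through a curve.

*Rank at least two.* First, $\varphi$ is irreducible. If $\ell$ were the total length of an invariant multicurve, then $\ell\circ\Phi$ would descend to a plurisubharmonic function on $X$, and so be constant. But $\ell$ is strictly plurisubharmonic by (C), so $\Phi$ would be constant.

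Next, $q_X(c_\varphi)>0$ by (1), since $\Phi^*\Omega$ is a semipositive $(1,1)$-form of rank at least two somewhere.

Now let $(X,\omega)$ range over all compact Kähler manifolds of dimension at least two, with all isomorphisms $\pi_1X\cong\Gamma$. The forms $q_X$ lie in the finite-dimensional space of quadratic forms on $H^2(\Gamma,\mathbb R)$. Hence their span is spanned by finitely many of them, say $q_{X_1},\dots,q_{X_k}$.

Every monodromy of rank at least two thus has $q_{X_i}(c_\varphi)\ne0$ for some $i$. By Theorem 2 it admits a holomorphic or antiholomorphic equivariant map from $\tilde X_i$. Lemma 4, applied to $X_1,\dots,X_k$, finishes the proof. ∎

## 4. The heat flow stays in Teichmüller space

**Lemma 5.** *Let $X$ be a closed Riemannian manifold and $\varphi:\pi_1X\to\mathrm{Mod}$ a homomorphism. There are smooth equivariant maps $u_n:\tilde X\to\mathcal T$ with $|du_n|$ uniformly bounded and $\sup|\tau(u_n)|\to0$.*

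*Proof.* Since $\mathcal T$ is contractible, there is a smooth equivariant map. Starting from it, solve $\partial_tu=\tau(u)$ equivariantly on a maximal interval $[0,T)$. Nonpositive curvature gives the Eells–Sampson formulas on $X$ ([ES]; see [Do] for the equivariant setting):
$$(\partial_t-\Delta)|du|^2\le C|du|^2,\qquad(\partial_t-\Delta)|\tau|^2\le0,\qquad\frac{d}{dt}\int_X\tfrac12|du|^2=-\int_X|\tau|^2 .$$
By the parabolic mean value inequality, $|du|$ and $|\tau|$ are bounded on $X\times[0,T)$, and $\sup_X|\tau|\to0$ as $t\to\infty$ if $T=\infty$. So it suffices to prove that $T=\infty$.

Put $h=\lambda\circ u$. Since $\lambda$ is convex, $(\partial_t-\Delta)h\le0$ on $\tilde X$. Choose a smooth function $\rho\ge\operatorname{dist}(x_0,\cdot)$ on $\tilde X$ with $|d\rho|$ and $|\Delta\rho|$ bounded. One is obtained by smoothing the distance with an equivariant partition of unity and adding a constant. For each $a>0$ choose $b_a$ so large that
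$$W_a=e^{a\rho+b_at}\quad\text{satisfies}\quad(\partial_t-\Delta)W_a\ge0.$$

Let $T'<T$. Since $X\times[0,T']$ is compact, $u$ maps $\tilde X\times[0,T']$ into a thick part. By (2), $h\le C'e^{a'\rho}$ there, for some $C',a'$ depending on $T'$. Likewise $h\le C_0W_a$ at $t=0$, with $C_0,a$ depending only on the initial map.

For $\varepsilon>0$, consider $h-C_0W_a-\varepsilon W_{a'+1}$ on $\tilde X\times[0,T']$. It is a subsolution of the heat equation, and it is negative at $t=0$ and outside a compact set. By the maximum principle it is nowhere positive. Letting $\varepsilon\to0$ and then $T'\to T$ gives
$$\lambda\circ u\le C_0W_a\qquad\text{on }\tilde X\times[0,T).$$

Suppose $T<\infty$. As $\lambda$ is proper, $u$ maps $K\times[0,T)$ into a compact subset of $\mathcal T$ for every compact $K\subset\tilde X$. The bounds on $du$ and $\partial_tu$, with parabolic regularity, show that $u$ extends smoothly to time $T$. The flow then continues, contradicting maximality. ∎

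## 5. A three-circles lemma

Give the disc its Euclidean metric.

**Lemma 6.** *Let $v_n:\overline{\mathbb D}\to\mathcal T$ be smooth maps with $|dv_n|$ uniformly bounded and $\int_{\mathbb D}|\tau(v_n)|\to0$. Let $\alpha_n$ be curves such that the functions $f_n=\ell_{\alpha_n}\circ v_n$ are at most $1$ and converge uniformly to $f$. If $f$ vanishes on a set of positive area, then $f\equiv0$.*

*Proof.* **An almost parallel tensor.** Let $\ell=\ell_{\alpha_n}$, take $r,\sigma$ as in (C), and put $P=dr\otimes dr+\sigma\otimes\sigma$. On $\{\ell\le1\}$,
$$|P|\le C,\qquad d\ell\otimes d\ell\le4\ell P,\qquad\operatorname{Hess}\ell\ge2P,\qquad|\nabla P|\le C\ell.\tag{3}$$
The first three follow at once from (C) and $\ell=r^2$. For the last, (C) and $\nabla J=0$ give, for a unit vector $Y$,
$$\nabla_Ydr=\tfrac3r\,\sigma(Y)\,\sigma+O(r^3),\qquad\nabla_Y\sigma=-\tfrac3r\,\sigma(Y)\,dr+O(r^3).$$
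The main terms cancel in $\nabla_YP$, and $r^3\le\ell$.

By the chain rule and (3),
$$\Delta f_n\ge2\operatorname{tr}(v_n^*P)-C|\tau(v_n)|.\tag{4}$$
In particular, $f$ is subharmonic.

**Vanishing to infinite order.** After composing with an automorphism of the disc, we may assume that $0$ is a density point of $\{f=0\}$. Let $M(R)=\max_{|z|\le R}f$, and let $\delta(R)$ be the proportion of $\{|z|<R\}$ on which $f>0$. The mean value inequality on discs of radius $R/2$ gives $M(R/2)\le4\delta(R)M(R)$. Since $\delta(R)\to0$, we have $M(R)=O(R^k)$ for every $k$.

Write $z=e^{t+i\theta}$ and $H(t)=\int_0^{2\pi}f\,d\theta$ for $t<0$. Then $H$ is continuous and nondecreasing, and
$$H(t)=O(e^{kt})\quad\text{as }t\to-\infty,\quad\text{for every }k.\tag{5}$$

**Convexity.** Write $v=v_n$ and $\tau=\tau(v_n)$, and put
$$H_n=\int_0^{2\pi}f_n\,d\theta,\qquad A=\int_0^{2\pi}P(v_t,v_t)\,d\theta,\qquad B=\int_0^{2\pi}P(v_\theta,v_\theta)\,d\theta .$$
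By (3) and Cauchy–Schwarz, and by (4),
$$(H_n')^2\le4H_nA,\qquad H_n''\ge2(A+B)-Ce^{2t}\int_0^{2\pi}|\tau|\,d\theta.\tag{6}$$

To compare $A$ and $B$, extend $P$ complex bilinearly and set $\psi=P(v_z,v_z)$. Then
$$\psi_{\bar z}=(\nabla_{v_{\bar z}}P)(v_z,v_z)+\tfrac12P(\tau,v_z),$$
so $|\psi_{\bar z}|\le C(f_n+|\tau|)$ by (3). Since $zv_z=\frac12(v_t-iv_\theta)$, Stokes' theorem gives
$$|A-B|=\Big|4\operatorname{Re}\int_0^{2\pi}z^2\psi\,d\theta\Big|=\Big|8\operatorname{Re}\int_{|z|<e^t}z\,\psi_{\bar z}\Big|\le Ce^t\int_{|z|<e^t}(f_n+|\tau|).$$
Combining this with (6),
$$H_n\,(\log H_n)''=H_n''-\frac{(H_n')^2}{H_n}\ge-Ce^t\int_{|z|<e^t}f_n-\eta_n(t),$$
where $\eta_n$ collects the terms involving $\tau$ and tends to $0$ in $L^1(-\infty,0)$.

Suppose $f\not\equiv0$. Then $\{H>0\}$ is an interval $I=(t_0,0)$ with $-\infty\le t_0<0$. Monotonicity of $H$ gives $\int_{|z|<e^t}f\le H(t)$. Letting $n\to\infty$, we obtain $(\log H)''\ge-Ce^t$ on $I$ in the sense of distributions.

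Thus $\log H+Ce^t$ is convex on $I$, and so lies above an affine function. Hence $H(t)\ge ce^{kt}$ on $I$ for some $c>0$ and some $k$. This contradicts $H(t_0)=0$ if $t_0$ is finite, and contradicts (5) otherwise. ∎

## 6. Proof of Theorem 2

Take the maps $u_n$ of Lemma 5. We pass to subsequences freely. By (D) and (E),
$$\int_X|\nabla^{1,1}du_n|^2\to0,\qquad\int_X\sum_{a<b}Q(\xi_{ab}(u_n))\to0.\tag{7}$$
By (C), the square roots of all the functions $\min(1,\ell_\alpha\circ u_n)$ and $\min(1,\operatorname{sys}\circ u_n)$ have a common Lipschitz constant $L$. So we may assume that
$$\min(1,\operatorname{sys}\circ u_n)\to s$$
uniformly on $\tilde X$, where $s$ is $\pi_1X$-invariant and $\sqrt s$ is $L$-Lipschitz.

### Step 1. The set $\{s=0\}$ has measure zero.

Suppose it has positive measure in a ball of radius $1/(2L)$ about some point $x_0$. A curve of length less than $1/4$ at $u_n(x)$, with $x$ in this ball, has length less than $1$ at $u_n(x_0)$. For each $n$ there are at most $N$ such curves. Include them in a list $\alpha_n^1,\dots,\alpha_n^N$.

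We may assume that $\min(1,\ell_{\alpha_n^j}\circ u_n)\to f^j$ locally uniformly on $\tilde X$ for each $j$. Every zero of $s$ in the ball is a zero of some $f^j$. So one of these functions, $f=f^j$, has a zero set $Z$ of positive measure.

Each point of $Z$ is the centre of a closed coordinate polydisc $\Pi$ on which $f<1$. The tension field of the restriction of $u_n$ to a holomorphic disc is a component of $\nabla^{1,1}du_n$, because $X$ is Kähler. By (7) and Fubini, Lemma 6 applies, along a subsequence, to almost every disc in $\Pi$ parallel to a coordinate axis.

The indicator function of $Z$ is therefore almost everywhere constant on almost every such disc. Its distributional derivatives all vanish, so it is almost everywhere constant on $\Pi$. As $Z$ is closed, either $Z\cap\Pi$ is null or $\Pi\subset Z$.

Since $Z$ is not null, it follows that its interior is nonempty and closed. Hence $f\equiv0$ on $\tilde X$. In particular,
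$$\ell_{\alpha_n^j}\big(\varphi(\gamma)u_n(x_0)\big)=\ell_{\alpha_n^j}\big(u_n(\gamma x_0)\big)\to0\qquad\text{for all }\gamma\in\Sigma^N.$$
This contradicts Lemma 3.

### Step 2. On one component of $\{s>0\}$ there is a holomorphic or antiholomorphic limit.

The forms $u_n^*\Omega^2\wedge\omega^{m-2}$ are uniformly bounded, and by (1) they have the same nonzero integral over $X$. By Step 1, the volume of $\{s<\varepsilon\}$ in $X$ tends to $0$ with $\varepsilon$. So there are $\varepsilon>0$ and points $x_n$ in a compact fundamental set with
$$s(x_n)\ge\varepsilon,\qquad|u_n^*\Omega^2|(x_n)\ge\varepsilon.$$
Assume $x_n\to x_*$, and let $V$ be the component of $\{s>0\}\subset\tilde X$ containing $x_*$.

By (A), choose $g_n\in\mathrm{Mod}$ so that the points $g_nu_n(x_*)$ stay in a compact set. On each compact subset of $V$, the maps $g_nu_n$ take values in a fixed thick part for large $n$. By (2) and the connectedness of $V$, the functions $\lambda\circ g_nu_n$ are locally uniformly bounded on $V$. So the maps $g_nu_n$ locally take values in compact subsets of $\mathcal T$.

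Their differentials and tension fields are bounded. By interior elliptic estimates, we may assume $g_nu_n\to v$ in $C^1_{\rm loc}(V)$. Then $s=\min(1,\operatorname{sys}\circ v)$ on $V$. Also $v^*\Omega^2\ne0$ at $x_*$, so $v$ has real rank at least $4$ near $x_*$.

By the first limit in (7), $\nabla^{1,1}dv=0$ weakly. Thus $v$ is harmonic for the Euclidean metric of every holomorphic chart, and so is real analytic. By the second limit and (D),
$$\partial v^i\wedge\partial\overline{v^j}=0\qquad\text{for all }i,j.$$

Suppose that at some point one of the $\partial v^i$ and one of the $\partial\overline{v^j}$ are both nonzero. Then all these covectors are multiples of a single covector $\zeta$. Every $dv^i$ is a combination of $\zeta$ and $\bar\zeta$, so $v$ has real rank at most $2$ there.

This cannot happen near $x_*$. One of the two collections $(\partial v^i)$, $(\partial\overline{v^j})$ is nonzero at $x_*$, so the other vanishes on a neighbourhood of $x_*$. By analyticity, $v$ is holomorphic or antiholomorphic on all of $V$.

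### Step 3. $V=\tilde X$.

Otherwise, take a holomorphic chart about a point of $\partial V$. Choose $x\in V$ close to that point, and let $y$ be a point outside $V$ nearest to $x$ in the chart. The holomorphic disc $\iota(z)=x+z(y-x)$ maps $\mathbb D$ into $V$. Also $\iota(1)=y\in\partial V$, so $s(y)=0$.

Apply (B) to $v\circ\iota$ for a lower bound, and the Lipschitz property of $\sqrt s$ for an upper bound:
$$\frac{1-t}{1+t}\,s(x)\ \le\ s(\iota(t))\ \le\ C(1-t)^2\qquad(0<t<1).$$
Since $s(x)>0$, this is false for $t$ near $1$.

### Step 4. Equivariance.

For $\gamma\in\Sigma$, the element $g_n\varphi(\gamma)g_n^{-1}$ takes $g_nu_n(x_*)$ to $g_nu_n(\gamma x_*)$. Both sequences of points converge in $\mathcal T$, by Step 3. By proper discontinuity, we may assume that $g_n\varphi g_n^{-1}$ is a fixed homomorphism $g\varphi g^{-1}$. Then $g^{-1}v:\tilde X\to\mathcal T$ is $\varphi$-equivariant, and is holomorphic or antiholomorphic. ∎

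This completes the proofs of Theorems 2 and 1.

## 7. A remark on the statement

We have proved finiteness for all families of rank different from one. Theorem 1 would be false if "factorizes" required the monodromy itself, with no finite cover, to factor through a cocompact Fuchsian group.

To see this, take one of Kodaira's non-isotrivial families of double covers over a compact curve $C$, with monodromy $\psi$ and fibrewise involution $\kappa$. After an unramified base change, the image of $\psi$ is torsion-free. After a further double cover branched at four points, $\psi$ kills a nonseparating simple loop $a$.

The simple loops meeting $a$ once normally generate $\pi_1C$, so one of them, $b$, has $\psi(b)\ne1$. Let $T$ be the Dehn twist with $T(a)=ab$ and $T(b)=b$. Then $\psi\circ T^k$ kills $ab^{-l}$ only when $l=k$, so these homomorphisms have distinct kernels.

Now let $E$ be an elliptic curve. Pull the family back to $C\times E$ and twist it by a nontrivial character $\chi:\pi_1E\to\langle\kappa\rangle$. The homomorphisms $(\psi\circ T^k)\cdot\chi$ are pairwise non-conjugate monodromies of $\pi_1(C\times E)$. None factors through a surjection onto a cocompact Fuchsian group, because such a surjection kills the centre $\pi_1E$.
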